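# Lifshitz Solitons and Their Deconfinement Temperature at Arbitrary Dynamical Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the massive vector model, Way showed that a Lifshitz soliton and a Lifshitz black brane are separated by a confinement/deconfinement transition if both exist, and found them numerically. We prove that the soliton exists and is unique for every $z>1$ and any number $d\ge2$ of boundary spatial dimensions, so the transition always occurs. We also settle the behavior at large $z$, which was left open. The critical temperature falls like $e^{-z^2/d}$, and we derive its asymptotic form including the constant prefactor.

## 1 Introduction

Holography [1] relates the phases of strongly coupled field theories to solutions of Einstein's equations. A standard example is a conformal theory on a circle of length $\gamma$ with antiperiodic fermions. Its confining vacuum is dual to the AdS soliton [2,3], and it deconfines at $T=1/\gamma$, where the black brane takes over [4].

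Many quantum critical points instead scale as $t\to\lambda^zt$, $x\to\lambda x$. Their proposed duals are the Lifshitz metrics [5], which can be supported by a massive vector field [6]. The dictionary for this model was developed in [7,8]. Its black holes and branes have been studied numerically [9–11], thermodynamically [12], and perturbatively near $z=1$ [13]. For $z\ne1$, a double Wick rotation changes the asymptotics, so the soliton cannot be obtained from the black brane. An exact $z=3$ soliton is known in three-dimensional massive gravity [14], and spherical solitons were found numerically in [9,15].

The closest earlier work is that of Way [16], who treated $d=3$. Way showed that a transition must occur if the soliton and black brane exist, and constructed both numerically over a range of $z$. The numerics suggested that $T_c\to0$ as $z\to\infty$, but became too difficult to decide this.

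Here we remove the existence hypothesis and determine the limit. The boundary conditions are those of [7,16], and are stated in section 3.

**Theorem 1.** *Let $d\ge2$ and $z>1$. For each $\gamma>0$ there is exactly one asymptotically Lifshitz soliton of the form (3.1). There is a temperature $0<T_c<\infty$ below which it has lower free energy than the black brane, and above which it has higher free energy. The transition is first order.*

**Theorem 2.** *As $z\to\infty$ at fixed $d$,*

$$T_c=\frac{K_d}{z}\left(\frac{8\pi}{e\,d\,\gamma}\right)^{z}e^{-z(z-1)/d}\,\big(1+o(1)\big),\qquad K_d=\frac d{8\pi}\exp\left[\frac{d(\pi^2-3)}{12}+\frac{\pi^2-15}{36}\right].\tag{1.1}$$

The new results concern the soliton and $T_c$. The black brane is needed as the competing phase, and our arguments cover it at the same time.

Section 2 presents the model, and section 3 reduces it to three first-order equations. Section 4 expresses $T_c$ through two integrals. We prove Theorem 1 in section 5 and Theorem 2 in section 6, and close with a discussion.

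## 2 Action and Lifshitz Solutions

We work in $d+2$ bulk dimensions and set $16\pi G_N$ and the Lifshitz length to one. The action is

$$\int \mathrm d^{d+2}x\sqrt{-g}\left(R+D-\tfrac14F^2-\tfrac12m^2A^2\right),\qquad D=z^2+(d-1)z+d^2,\quad m^2=dz .$$

It has the Lifshitz solution

$$\mathrm ds^2=-\frac{\mathrm dt^2}{\rho^{2z}}+\frac{\mathrm d\rho^2+\mathrm d\eta^2+\mathrm dx_i\mathrm dx^i}{\rho^2},\qquad A=\frac{\sqrt2\,a_*}{\rho^z}\,\mathrm dt,\qquad a_*^2=\frac{z-1}z,$$

where $i=1,\dots,d-1$ and $\eta$ has period $\gamma$. After a change of length scale, the same theory can have a second Lifshitz solution, with exponent $d^2/z$ (see [17]). We will have to show that our solutions do not approach it.

## 3 Ansatz and Boundary Conditions

In terms of proper distance $r\ge0$, take

$$\mathrm ds^2=\mathrm dr^2-N^2\mathrm dt^2+B^2\mathrm d\eta^2+C^2\mathrm dx_i\mathrm dx^i,\qquad A=\sqrt2\,Na\,\mathrm dt .\tag{3.1}$$

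Let $u,b,c$ be the logarithmic derivatives of $N,B,C$, and define

$$S=BC^{d-1},\quad V=NS,\quad k=S'/S,\quad \theta=u+k,\quad E=(Na)'/N.$$

The field equations are

$$\begin{gathered}a'=E-ua,\qquad E'=m^2a-kE,\\ u'+\theta u=\frac{D+(d-1)E^2}d+m^2a^2,\qquad b'+\theta b=c'+\theta c=\frac{D-E^2}d,\end{gathered}\tag{3.2}$$

together with the constraint

$$\theta^2-u^2-b^2-(d-1)c^2=D-E^2+m^2a^2.\tag{3.3}$$

They imply

$$(Vk)'=V(D-E^2),\qquad (VE')'=VE\,(m^2+k^2+E^2-D).\tag{3.4}$$

They also have two conserved quantities, of the kind used in [12,16]:

$$P=V(b-c),\qquad Q=V(u-c-Ea).\tag{3.5}$$

We begin with the conditions at $r=0$.

- A *soliton* has $B$ odd and $N,C,a$ even in $r$, with $B'(0)=2\pi/\gamma$. Then $Q=0$ and $P>0$. The free parameter is $a_0=a(0)$.
- A *black brane* has $N,a$ odd and $B,C$ even, with $N'(0)=2\pi T$. Then $P=0$ and $Q=2\pi TS(0)$. The free parameter is $E_0=E(0)$.

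Local solutions follow from Proposition 1 of [18]. It states that an analytic system $rp'=rf(r,p,v)$, $rv_i'=-\lambda_iv_i+rf_i(r,p,v)$ with $\lambda_i>0$ has a unique solution with given $p(0)$ and $v(0)=0$, analytic in $r$ and $p(0)$. For solitons take $p=a$ and $v=(E,u,c,\theta-1/r)$. For branes take $p=E$ and $v=(a,c,\theta-1/r)$. Parity follows from uniqueness. The constraint holds because $V^2$ times its violation is constant and vanishes at $r=0$.

Since $(Na)'=NE$ and $(SE)'=m^2Sa$, both $a$ and $E$ keep the sign of the free parameter. We take it to be positive.

Now introduce

$$\delta=\frac D{m^2},\quad y=\frac{E^2}{m^2},\quad \Delta=\delta-y,\quad h=1-\frac1\Delta,\quad \nu=\frac{E'}{kE},\quad J=\nu+h,\quad G=\frac{m^2\Delta}{k^2}.$$

We use these only on intervals, starting at $r=0$, on which $\Delta>1$. There $0<h<1$, and $Vk$ is positive and increasing for $r>0$. Define $\tau$ by $Vk=Pe^\tau$ for solitons and $Vk=Qe^\tau$ for branes. It starts at $0$ and $-\infty$ respectively. Put $\sigma=e^{-\tau}$, $g_\infty=1+1/d$, and

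$$g(\tau)=\begin{cases}1-\sigma^2+(1-\sigma)^2/d&\text{(soliton)},\\ g_\infty+2\sigma&\text{(brane)}.\end{cases}$$

By (3.5), the constraint becomes

$$gk^2+2Eak-m^2a^2=D-E^2.\tag{3.6}$$

Using $m^2a=kE(1+\nu)$, we get

$$G=g+y(1-\nu^2),\qquad a^2=\frac{\Delta\, y\,(1+\nu)^2}{G}.\tag{3.7}$$

Let a dot denote $k^{-1}\mathrm d/\mathrm dr$, and let a subscript $\tau$ denote $\mathrm d/\mathrm d\tau$. Then (3.4) gives a closed system:

$$\dot\tau=G,\qquad \dot y=2y\nu,\qquad \dot\nu=1-\nu^2-GJ .\tag{3.8}$$

From it we obtain

$$(G-g)_\tau=2y\nu J,\qquad \dot H=-\tfrac12g_\tau-y\nu^2,\qquad\text{where } H=\log k+\tfrac12y.\tag{3.9}$$

At a horizon, $\nu=-h$. Near a tip,

$$\tau=\frac{2\delta}{a_0^2}\,y+O(y^2),\qquad \nu=1-\Big(1-\frac1{2\delta}\Big)\tau+O(\tau^2),\tag{3.10}$$

where $\delta>2$.

For $r>0$ we have $J>0$ and $|\nu|<1$. Indeed, $(e^\tau J)^{\textstyle\cdot}=e^\tau(1-\nu^2-2y\nu/\Delta^2)$ is positive near a horizon and at any zero of $J$. Also, $\dot\nu<0$ at $\nu=1$.

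We turn to the conditions at infinity. The Lifshitz point has $\nu=\sigma=0$ and

$$E_*=za_*,\qquad y_*=\frac{z-1}d,\qquad G_*=\frac1{h_*}=\frac{z+d}d,\qquad \Delta_*=\frac{z+d}z .$$

The $\tau$-flow of $(y,\nu,\sigma)$, linearized there, has eigenvalues $-1$ and $-\mu_\pm$, where

$$\mu_++\mu_-=1,\qquad \mu_+\mu_-=\frac{2(z-1)(d-z)}{(z+d)^2}.$$

Set $\mu_0=(d+1-z)/(z+d)$. Then $(\mu_0-\mu_+)(\mu_0-\mu_-)=-(z+d-1)/(z+d)^2<0$. So the eigenvalues are real, and

$$\mu_-<\tfrac12<\mu_+,\qquad \mu_-<\mu_0<\min(\mu_+,1).\tag{3.11}$$

The $\mu_-$ mode is the one set to zero in [7,16]. Accordingly, we call a solution *asymptotically Lifshitz* if

$$(u,b,c,a,E)=(z,1,1,a_*,E_*)+o\big(e^{-(z+d)r/2}\big).\tag{3.12}$$

We normalize the coordinates by $B/C\to1$ and $N/C^z\to1$.

We will use a standard theorem [19, ch. X, §11]. If a nonzero solution of $v_\tau=Mv+O(|v|^2)$ tends to zero, then $\tau^{-1}\log|v|$ tends to the real part of an eigenvalue of $M$. Moreover, the components of $v$ belonging to the other real parts are $o(|v|)$.

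A solution tending to the Lifshitz point therefore has two options. It may be tangent to the $\mu_-$ eigenvector, in which case it violates (3.12). Otherwise it decays with exponent at least $\min(\mu_+,1)$ and satisfies (3.12).

Finally, at $\sigma=0$, linearizing (3.7) gives

$$\log\frac a{a_*}\simeq\nu+\frac{G_*\mu_0}{2y_*}(y-y_*).\tag{3.13}$$

On the $\mu_-$ eigenvector, $\sigma=0$ and $\nu=-G_*\mu_-(y-y_*)/2y_*$. By (3.11), $a-a_*$ and $y-y_*$ have the same sign along it.

## 4 Thermodynamics

For our ansatz, the energy density of [7,16] is

$$\mathcal E=\lim_{r\to\infty}2V\,[\,d-k+a(E_*-E)\,].$$

Expanding (3.6) about the Lifshitz point and using (3.12) gives

$$(z+d)\,[\,k-d+a_*(E-E_*)\,]=(P-dQ)/V+o(1/V).$$

Hence $\mathcal E=2(dQ-P)/(z+d)$. The brane has entropy density $4\pi S(0)=2Q/T$, so the free energy densities are

$$\mathcal F_{\rm sol}=-\frac{2P}{z+d},\qquad \mathcal F_{\rm bh}=-\frac{2zQ}{z+d}.$$

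For $d=3$ these agree with [16].

The scaling $(N,B,C)\to(\lambda^zN,\lambda B,\lambda C)$ produces every value of $\gamma$ or $T$ from a single solution. Under it,

$$P=d\left(\frac{2\pi e^{I_s}}\gamma\right)^{z+d},\qquad 2\pi T=d\,e^{I_b}S(0)^{z/d},$$

where $I_s$ and $I_b$ are invariant. Thus $Q\propto T^{1+d/z}$, and the free energies cross exactly once, at $zQ=P$. This gives

$$T_c=\frac d{2\pi z}\left(\frac{2\pi e^{I_s}}\gamma\right)^z\big(ze^{I_b}\big)^{d/(z+d)}.\tag{4.1}$$

The entropy jumps at $T_c$, so the transition is first order. Theorem 1 therefore follows once we show that each family contains exactly one asymptotically Lifshitz solution up to scaling.

To compute the constants, note that $Vk\simeq dB^{z+d}\simeq dS^{G_*}$ at infinity. For the brane, $(\log S)_\tau=1/G$, so

$$I_b=\lim_{\tau\to\infty}\left[G_*\int_{-\infty}^\tau\frac{\mathrm d\tau'}G-\tau\right].\tag{4.2}$$

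For the soliton, set $\beta=b/k=(1+(d-1)\sigma)/d$. Then $(\log(B/E))^{\textstyle\cdot}=\beta-\nu$, and $B/E=2B'(0)/m^2a_0$ at the tip. Hence

$$I_s=\log\frac{2a_*}{d\,a_0}+\Theta,\qquad \Theta=\int_0^\infty\left[\frac{\beta-\nu}G-\frac1{z+d}\right]\mathrm d\tau .\tag{4.3}$$

## 5 Existence and Uniqueness

Set $\epsilon=+1$ for solitons and $\epsilon=-1$ for branes. Then $\epsilon(g_\infty-g)>0$ and $\epsilon g_\tau>0$. We first use a shooting argument of Ważewski type [20] in the region

$$\mathcal U:\qquad \epsilon(a-a_*)>0,\qquad \epsilon(E_*-E)>0,\qquad \Delta>1 .$$

A solution starts in $\mathcal U$ if $a_0\in(a_*,\infty)$, or if $E_0\in(E_*,E_1)$ with $E_1^2=D-m^2$.

**Step 1: solutions stay bounded in $\mathcal U$.** We have $k>0$, and $u>0$ because $(Vu)'>0$. So $V$ increases and $k'\le D-k^2$. Away from $r=0$, this bounds $k$, $P/V$ and $Q/V$, and hence $b$ and $c$. Then (3.6) bounds $a$, and (3.5) bounds $u$. Finally, $k'\ge m^2-\theta k$ keeps $k$ away from zero. A solution thus either leaves $\mathcal U$ at finite $r$, or exists forever with $\tau\to\infty$.

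**Step 2: exits are transverse.** There are four ways to reach the boundary.

(i) Suppose $E=E_*$ and $E'=0$. Then $\dot\nu=(g_\infty-g)/G_*$ has sign $\epsilon$, so $\epsilon E$ has a strict local minimum. This is impossible when arriving from $\epsilon(E_*-E)>0$.

(ii) Suppose $a=a_*$ and $\epsilon(E_*-E)>0$. At $a=a_*$,

$$a'=-a_*\Omega,\qquad \Omega=u-Ea-E/E_*.\tag{5.1}$$

If $a'=0$, then $u=zE/E_*$, and (3.2) gives

$$a''=-a_*\Omega'=-a_*(E_*^2-E^2)\left(\frac1d+\frac z{E_*^2}\right).$$

So $\epsilon a$ has a strict local maximum, which is impossible when arriving from $\mathcal U$.

(iii) At the corner $a=a_*$, $E=E_*$, equation (3.6) gives $\epsilon(k-d)>0$. Then $E'=E_*(d-k)$ has sign $-\epsilon$, so the corner cannot be reached from $\mathcal U$.

(iv) Only a brane can reach $\Delta=1$. If $E'=0$ there, then (3.4) gives $E''=Ek^2>0$, which is impossible when arriving from below.

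Call an exit *type I* if it is through $E=E_*$, and *type II* otherwise. The parameters of the two types form disjoint open sets.

**Step 3: both types occur.** For a soliton with $a_0=a_*$, we have $2a''(0)=a_*(d-D/d)<0$. By continuity, slightly larger values of $a_0$ are of type II.

Now take $a_0$ large. From (3.8), $\nu_\tau\ge-2$, so $1-\nu\le2\tau$. Also $g\le2\tau$, so $G\le2\tau(1+2y)$. While $\tau\le1/4$ we have $\nu\ge1/2$, and the ratio $\varrho=\tau/y$ satisfies

$$\frac{\mathrm d\log\varrho}{\mathrm dy}\le\frac{1-\nu}{y\nu}+\frac2\nu\le4\varrho+4,\qquad \varrho(0)=\frac{2\delta}{a_0^2}.$$

For large $a_0$, $\varrho$ stays as small as we like for $y\le y_*$, so $\tau$ stays below $1/4$. By (3.7), $a^2\ge1/[2\varrho(1+2y)]>a_*^2$ throughout. The exit is of type I.

For a brane with $E_0=E_*$, we have $2E''(0)=-d^2E_*<0$, so slightly larger values are of type I. For $E_0=E_1$, we have $E-E_1=O(r^4)$ and $k\simeq m^2r/2$. Then (3.4) shows that $E$ initially increases, so slightly smaller values are of type II.

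An interval is connected, so each family contains a solution that never leaves $\mathcal U$.

**Step 4: this solution is asymptotically Lifshitz.** For large $r$, $H$ is bounded and $g_\tau$ is integrable. By (3.9), $\int^\infty E'^2\,\mathrm dr<\infty$. Since $E''$ is bounded, $E'\to0$.

On the limit set, $E$ cannot vanish. For branes $E\ge E_*$, and for solitons $kE=m^2a\ge m^2a_*$. The limit set thus consists of points with $y>0$, $\nu=\sigma=0$ and $Gh=1$. These have

$$y=\frac{\tilde z-1}d,\qquad a^2=1-\frac1{\tilde z},\qquad \tilde z\in\{z,\ d^2/z\}.$$

Both $y$ and $a$ increase with $\tilde z$, so only $\tilde z=z$ lies in the closure of $\mathcal U$. The solution converges to this point.

It cannot be tangent to the $\mu_-$ eigenvector, since $a-a_*$ and $y-y_*$ have opposite signs in $\mathcal U$. So (3.12) holds, and existence is proved.

For uniqueness, consider any asymptotically Lifshitz soliton or brane.

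**Step 5: $\Delta>1$ everywhere.** Either $E\le E_*$ everywhere, or $E$ attains its maximum. At a maximum, (3.4) gives $\Delta\ge1+k^2/m^2$. Hence $\Delta\ge1$ everywhere, and so $k>0$ for $r>0$. The inequality $\Delta>1$ can then fail only at a horizon with $E_0=E_1$. By Step 3, that point is not a maximum.

**Step 6: $\epsilon(y_*-y)>0$ everywhere.** Let $\bar a(y,\nu)$ be the function $a$ in (3.7) with $g$ replaced by $g_\infty$. It increases with $\nu$ on $|\nu|<1$, and $\bar a(y_*,0)=a_*$. We claim that the region

$$\mathcal W:\qquad \epsilon(y-y_*)>0,\qquad \epsilon(\bar a-a_*)>0$$

cannot be left.

Take a point with $\bar a=a_*$ and $\epsilon(y-y_*)\ge0$, and first replace $g$ by $g_\infty$ in (3.8). The resulting flow describes solutions with $P=Q=0$, for which $a=\bar a$ and $\Omega=k/d-E/E_*$. For them (3.6) gives $\epsilon(k-d)\le0$, so $\epsilon\dot{\bar a}\ge0$ by (5.1). Restoring $g$ adds $(g_\infty-g)J$ to $\dot\nu$. This has sign $\epsilon$, so $\epsilon\dot{\bar a}>0$ for the true flow.

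On the remaining boundary, $y=y_*$ and $\epsilon\nu>0$, so the flow again points inward. This proves the claim.

A solution that reaches $y_*$ from $\epsilon(y_*-y)>0$ has $\epsilon\nu>0$ there by (i), and enters $\mathcal W$. A brane with $y(0)\le y_*$ also enters $\mathcal W$. Indeed, it starts with $\nu=-h<0$ and

$$\bar a^{-2}=g_\infty\Delta/y+2-1/\Delta.$$

The right side decreases with $y$, so $\bar a\le\bar a(y_*,-h_*)<a_*$.

A solution that converges to the Lifshitz point within $\mathcal W$ obeys, by (3.13),

$$(\log|y-y_*|)_\tau\ge-\mu_0-o(1).$$

By (3.11), this is slower than the decay of any asymptotically Lifshitz solution. So $\mathcal W$ is never entered.

**Step 7: $\epsilon\nu>0$ everywhere.** This holds initially. Suppose $\nu$ first vanishes at $y=y_1$. If $\dot\nu=0$ there, then $\ddot\nu=-g_\tau Gh$ has sign $-\epsilon$, which is impossible at a first zero. So $\epsilon\dot\nu<0$, and $y$ turns away from $y_*$. It must later return to $y_1$.

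Up to the first return, consider

$$\mathcal K=\frac12\log\frac{\Delta}{\delta-y_1}+\frac{y-y_1}2-\frac12\log\frac G{g+y_1}.$$

It vanishes at the turning point, and is nonnegative at the return. But (3.9) gives

$$\dot{\mathcal K}=-y\nu^2\left[1+\frac{g_\tau}{2(g+y_1)}\right]+\frac{g_\tau\,(y-y_1)}{2(g+y_1)}<0,$$

because $2g+g_\tau>0$ and $\epsilon(y-y_1)<0$. This is a contradiction.

**Step 8: comparison.** We may now use $\epsilon y$ as the independent variable. With $\partial=\mathrm d/\mathrm d(\epsilon y)$ and $W=y\nu^2$,

$$\partial|\nu|=\frac{\epsilon(1-\nu^2-GJ)}{2y|\nu|},\qquad \partial\tau=\frac G{2y|\nu|},\qquad \partial W=\epsilon(1-GJ).$$

Suppose a family contains two asymptotically Lifshitz solutions. Label by $+$ the one with larger $a_0$, or with smaller $E_0$. At equal $y$, we claim that

$$|\nu_+|>|\nu_-|,\qquad \tau_+<\tau_-.$$

This holds at the start of their common range. For solitons it follows from (3.10). For branes, $J_+=0<J_-$ and $\tau_+=-\infty$ there.

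The inequalities persist by the usual comparison for cooperative systems [21]. If only the first became an equality, then $\epsilon(g_--g_+)J>0$ would give $\partial|\nu_+|>\partial|\nu_-|$. If only the second did, then $\partial\tau_+<\partial\tau_-$, since $G/|\nu|$ decreases with $|\nu|$. Neither can happen at a first contact. If both became equalities together, the solutions would coincide.

The difference $w=W_+-W_-$ is therefore positive. Using $0<J<2$,

$$\partial w=\epsilon(g_--g_++w)J_+-G_-(|\nu_+|-|\nu_-|)\ge-w\,(2+\partial\tau_-).$$

So $w\ge\text{const}\cdot e^{-\tau_-}$ as $y\to y_*$, with a positive constant.

On the other hand, near $y_*$ either solution obeys

$$-\partial W\le\epsilon\big[(g_\infty+y-W)J-1\big]\le\text{const}\cdot(|\nu|+|y-y_*|).$$

Integrate this up to $y_*$, where $W=0$. The supremum $M$ of $|\nu|$ between $y$ and $y_*$ then satisfies $M^2\le\text{const}\cdot|y-y_*|\,(M+|y-y_*|)$. Hence $M=O(|y-y_*|)$, and

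$$w<W_+=O\big((y-y_*)^2\big)=o(e^{-\tau_-}).$$

The last step is the falloff of the solution labelled $-$. The two bounds on $w$ are incompatible, which completes the proof of Theorem 1.

## 6 The Large $z$ Limit

We now take $z$ large at fixed $d$, and write $f\lesssim f_1$ when $|f|\le\text{const}\cdot f_1$ with a constant depending only on $d$. Let $j=|y-y_*|$. By (4.1), we need $I_b$ only roughly, but we need $I_s$ with error $o(1/z)$.

**The black brane.** Here $j<d/z$ because $\Delta>1$, and $-1<\nu<0$. By (3.9), $G-g$ decreases to $y_*$, so

$$G_*+2\sigma<G\le G_*+2\sigma+j .$$

Inserting the lower bound into (4.2) gives $\log(G_*/2)$. Therefore

$$0<\log\frac{G_*}2-I_b\le\int_{-\infty}^\infty\frac{G_*\,j\,\mathrm d\tau}{(G_*+2\sigma)^2}\le\frac d{8z}+\frac1{G_*}\int_0^\infty j\,\mathrm d\tau .$$

To bound the last integral, use $h_*-h\ge j/\Delta_*^2$ and

$$\frac{1-\nu^2}G\ge\frac{1-\nu^2}{G_*}-\frac{j+2\sigma}{G_*^2}$$

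in (3.8). Since $-\nu-\nu^2/G_*>0$, this gives

$$\nu_\tau\ge\frac{z-d}{z+d}\,j-\frac{2\sigma}{G_*^2}.$$

So $\int_0^\infty j\,\mathrm d\tau\lesssim1$, and

$$I_b=\log\frac{z+d}{2d}+O(1/z).\tag{6.1}$$

In particular, the last factor in (4.1) tends to one.

**Uniform bounds for the soliton.** From section 5, we know that $0<\nu<1$, $y<y_*$ and $a>a_*$. We first show that

$$\tfrac15(1-\sigma)\le1-\nu\le2(1-\sigma).\tag{6.2}$$

The function $\xi=e^\tau(1+\nu)/2$ starts at $1$ and obeys

$$\frac{\dot\xi}\xi=1-\nu+\frac G{\Delta(1+\nu)}>0.\tag{6.3}$$

This gives the upper bound. The lower bound holds near the tip by (3.10). If equality occurred later, then $g\ge1-\sigma$ would give $(1-\nu^2)/G\le2/5$. The $\tau$-derivative of $1-\nu-(1-\sigma)/5$ would then be at least $\frac45-\frac25-\frac15>0$, which is impossible at a first zero.

Next, $H$ decreases to its Lifshitz value by (3.9), so $k>de^{j/2}$. Combining this with (6.2),

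$$(1-\sigma)\Big(1+\frac y5\Big)\le G\le\frac zd\,(\Delta_*+j)\,e^{-j}.$$

Let $\tau_1$ be the point where $y=y_*/2$. We draw three conclusions.

- **(a)** $\tau_1$ is exponentially small in $z$.
- **(b)** $(1-\sigma)/G\le1$ everywhere, and $(1-\sigma)/G\lesssim1/z$ for $\tau\ge\tau_1$.
- **(c)** For any fixed $\tau_0>0$, $j$ and $\Delta$ are bounded on $\tau\ge\tau_0$, uniformly in $z$.

**An exact identity for $a_0$.** Define

$$\varphi(a)=\frac{a\,\operatorname{arccosh}a}{\sqrt{a^2-1}},$$

continued analytically to all $a>0$. It satisfies $(a^2-1)\,a\varphi'=a^2-\varphi$, where $\varphi'=\mathrm d\varphi/\mathrm da$. The function $a\varphi'$ is bounded on $a\ge1/2$, and $\varphi=\log2a+O(a^{-2}\log a)$ at large $a$.

Let $\mathcal A=Na/(N(0)a_0)$. From (3.2), (3.5) and (3.7),

$$\frac{\dot{\mathcal A}}{\mathcal A}=\frac{y(1+\nu)}{a^2}=\frac G{\Delta(1+\nu)},\qquad \frac{\dot a}a=-y(1+\nu)(1-a^{-2})-\frac{1-\sigma}d .\tag{6.4}$$

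Equation (3.7) also gives $y(1-\nu)=\Delta\dot{\mathcal A}/\mathcal A-g/(1+\nu)$. It follows that $\Psi=\Delta-\varphi(a)$ obeys

$$\dot\Psi=\frac{\dot{\mathcal A}}{\mathcal A}\Psi-\mathcal R,\qquad \mathcal R=\frac g{1+\nu}-\frac{a\varphi'(a)\,(1-\sigma)}d\lesssim1-\sigma .$$

Since $\Psi$ is bounded and $\mathcal A\to\infty$,

$$\Psi(\tau)=\mathcal A(\tau)\int_\tau^\infty\frac{\mathcal R}{\mathcal AG}\,\mathrm d\tau'.\tag{6.5}$$

By (6.4) and (c), $\mathcal A$ increases, and for $\tau\ge1$ it grows exponentially at a rate bounded below uniformly in $z$. With (a) and (b), this gives $\Psi\lesssim1/z$ everywhere. At the tip, $\varphi(a_0)=\delta-\Psi(0)$. So $a_0$ is exponentially large, and

$$\log2a_0=\delta-\Psi(0)+o(1/z).\tag{6.6}$$

**The limiting profile.** Fix $\tau>0$ and put $X=e^\tau$. By (6.3) and (6.4),

$$\log\frac\xi{\mathcal A}=\int_0^\tau\frac{1-\nu}G\,\mathrm d\tau',$$

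which tends to zero by (6.2), (a) and (b). Similarly, $Z=\xi^2(1-a^{-2})$ obeys

$$\dot Z=2\xi^2\left[(1-a^{-2})(1-\nu)-\frac{1-\sigma}{d\,a^2}\right]\lesssim e^{2\tau}(1-\sigma).$$

Since $Z(0)=1-a_0^{-2}\to1$, we have $Z\to1$. Finally, (3.7) gives

$$X/\xi=1+\Delta/a^2+O(1/z).$$

At fixed $\tau$, $\xi\in[1,X]$ and $\Delta$ are bounded. So is $a$, because $\Psi\to0$. Any subsequential limit therefore has $\xi>1$ and

$$a=\frac\xi{\sqrt{\xi^2-1}},\qquad \Delta=\frac{\xi L}2,\qquad X=\xi+\frac{(\xi^2-1)L}2,\qquad L=\log\frac{\xi+1}{\xi-1}.\tag{6.7}$$

As $\mathrm dX/\mathrm d\xi=\xi L>0$, the limit is unique, and the whole family converges to it. In the limit,

$$\mathcal A=\xi,\qquad 1+\nu=\frac{2\xi}X,\qquad a\varphi'=\xi(2\xi-X),\qquad \frac{y_*\,\mathrm d\tau}G=\frac{X\,\mathrm d\xi}{2(\xi^2-1)}.$$

The limiting values of $\nu$ and $j$ tend to zero as $\tau\to\infty$.

**The limit of $y_*\Psi(0)$.** By (a) and (b), the range $\tau<\tau_1$ contributes $o(1)$ to $y_*$ times the integral in (6.5). On the rest, the integrand is bounded by a fixed decaying exponential. Dominated convergence gives

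$$y_*\Psi(0)\to\mathcal P=\int_1^\infty\left[\frac{X^2-1+(X-1)^2/d}{4\xi^2}-\frac{(2\xi-X)(X-1)}{2d}\right]\frac{\mathrm d\xi}{\xi^2-1}.$$

From (6.7),

$$\frac{X-1}{\xi^2-1}=\frac1{\xi+1}+\frac L2,\qquad \frac{X^2-1}{\xi^2-1}=1+\xi L+\frac{(\xi^2-1)L^2}4,$$

$$\frac{(2\xi-X)(X-1)}{\xi^2-1}=\Big[1-\frac{(\xi^2-1)L^2}4\Big]+\Big[\frac L2-\frac1{\xi+1}\Big].$$

We need the following integrals over $1<\xi<\infty$, which follow from the substitution $\xi=\coth(L/2)$ or by parts:

$$\int\frac L\xi=\frac{\pi^2}4,\qquad \int L^2=\frac{2\pi^2}3,\qquad \int\frac{L^2}{\xi^2}=\frac{\pi^2}3,\qquad \int\frac1{\xi^2}\Big[\frac1{\xi+1}+\frac L2\Big]=1,$$

$$\int\Big[1-\frac{(\xi^2-1)L^2}4\Big]=\frac{\pi^2}9-\frac23,\qquad \int\Big[\frac L2-\frac1{\xi+1}\Big]=1 .$$

Writing $(X-1)^2=(X^2-1)-2(X-1)$, we find

$$\mathcal P=\frac{3+\pi^2}{12}+\frac1d\left[\frac{3+\pi^2}{12}-\frac12-\frac16-\frac{\pi^2}{18}\right]=\frac{3+\pi^2}{12}+\frac{\pi^2-15}{36d}.\tag{6.8}$$

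**The limit of $y_*\Theta$.** By (6.2), $\beta-\nu\lesssim1-\sigma$. So (a) and (b) let us pass to the limit in (4.3) on any fixed interval $[0,\tau_0]$.

For $\tau\ge\tau_0\ge1$, both $G$ and $y$ are comparable to $z$, and $G_*-G=g_\infty-g+j+y\nu^2$. The integrand of $y_*\Theta$ is therefore $\lesssim\sigma+\nu+j$. We have

$$\int_{\tau_0}^\infty\nu\,\mathrm d\tau=\int_{y(\tau_0)}^{y_*}\frac{G\,\mathrm dy}{2y}\lesssim j(\tau_0).$$

Also, $(1-\nu^2)/G\le1/(g+y)$, so (3.8) gives

$$\nu_\tau\le\frac{g_\infty-g+j}{(g+y)\,G_*}-\frac j{\Delta\Delta_*}.$$

The first term is $\lesssim(\sigma+j)/z^2$, and $\Delta$ is bounded by (c). Hence $\int_{\tau_0}^\infty j\,\mathrm d\tau\lesssim(\sigma+\nu)(\tau_0)$.

The tail of $y_*\Theta$ is thus $\lesssim(\sigma+\nu+j)(\tau_0)$. This vanishes when we send first $z$ and then $\tau_0$ to infinity. Therefore

$$y_*\Theta\to\mathcal Q=\lim_{\Xi\to\infty}\left[\int_1^\Xi\frac{1+X-2\xi+(X-1)/d}{2(\xi^2-1)}\,\mathrm d\xi-\frac{\log X(\Xi)}d\right].$$

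The integrand equals

$$\frac12\Big[\frac L2-\frac1{\xi+1}\Big]+\frac1{2d}\Big[\frac L2+\frac1{\xi+1}\Big],$$

and $X\simeq2\xi$ at large $\xi$. So

$$\mathcal Q=\frac12+\frac1d\Big(\frac12-2\log2\Big).\tag{6.9}$$

**The critical temperature.** We now insert (6.6), (6.8) and (6.9) into (4.3). Using $\delta=(z-1)/d+1+d/z$ and $\log a_*=-1/2z+O(z^{-2})$,

$$\begin{aligned}zI_s&=z\log\frac4{ed}-\frac{z(z-1)}d-\frac12-d+d(\mathcal P+\mathcal Q)+o(1)\\&=z\log\frac4{ed}-\frac{z(z-1)}d+\frac{d(\pi^2-3)}{12}+\frac{\pi^2-15}{36}-2\log2+o(1).\end{aligned}$$

Substituting this and (6.1) into (4.1) gives (1.1), and proves Theorem 2.

## 7 Discussion

The massive vector model has a confining soliton and a first-order deconfinement transition for every $z>1$. In the setting of [16], where $d=3$ and $\gamma=\pi$, Theorem 2 reads

$$T_c\sim\frac{3\,e^{(5\pi^2-21)/18}}{8\pi z}\left(\frac8{3e}\right)^ze^{-z(z-1)/3}.$$

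The critical temperature does tend to zero, faster than any exponential. By (1.1), this is true for every fixed $\gamma$.

Way also asked how the $AdS_2\times\mathbb R^d$ limit of the Lifshitz metric applies to the soliton. The profile (6.7) answers this. It has $\xi=\cosh zr$, $N\propto\sinh zr$ and $A_t\propto\cosh zr$. This is an $AdS_2$ black hole whose vector potential does not vanish on the horizon. In the soliton, that singular horizon is replaced by a small region in which the circle closes.

By (6.6), $a_0\sim\frac12e^{1+(z-1)/d}$. The scalar curvature at the tip is $-m^2a_0^2-(d+2)D/d$, so it grows like $ze^{2z/d}$. The soliton is smooth at every $z$, but classical gravity describes its tip only if the Lifshitz length exceeds the string and Planck lengths by a factor exponentially large in $z$.

Our uniqueness statement is restricted to the ansatz (3.1). We have not studied stability, nor shown that $T_c$ is monotonic at intermediate $z$. It would be interesting to know whether the soliton minimizes the energy among all data with these asymptotics, as Horowitz and Myers proposed for $z=1$ [3].
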